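\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
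\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Team and imperfect-recall equilibrium computation\\ beyond linear representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best general guarantee for computing mixed Nash equilibria in zero-sum games of imperfect recall, or between two teams, comes from the team belief DAG of Carminati et al. It applies to timeable games and converges at rate $1/\sqrt T$. Its cost per iteration grows as $(b+1)^{k+1}$, where $b$ is the branching factor and $k$ is the information complexity, and as $3^k$ when players recall their own actions, as poker teams do. We improve this guarantee in three ways. We remove timeability, through a version of $k$ that does not refer to timing and is never larger. We obtain the rate $1/T$. And we lower the exponential factor to $(\beta+1)^k$, where $\beta\le b$ counts only actions that can later be confused; with action recall this is $2^k$. The last step replaces the DAG by an arithmetic circuit with subtraction, and we prove that no DAG could achieve it. Unconditionally, linear programs describing a strategy space need size $(3-o(1))^k$ with action recall and $(b+1-o(1))^k$ in general, even if an inverse-polynomial error is allowed. Finally, any further reduction of the base $\beta+1$ would give an exponential speedup over exhaustive search for the satisfiability of arbitrary Boolean formulas.
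\end{abstract}

\section{Introduction}

Zero-sum extensive-form games between two players with perfect recall are well understood computationally. The sequence form~\cite{vS96} describes each player's mixed strategies by a linear system no larger than the game tree, and counterfactual regret minimization (CFR)~\cite{ZJBP07} finds equilibria by working on that system. Both tools fail when a player can forget. This happens in particular when the player stands for a \emph{team} whose members agree on a joint random plan beforehand and cannot talk during play. The mixed Nash equilibria of such a game are the team max-min equilibria with correlation~\cite{CG18}, and computing them is NP-hard~\cite{KM92}.

Carminati et al.~\cite{source} confine this hardness to one parameter, the \emph{information complexity} $k$. They represent each strategy space by a \emph{team belief DAG} (TB-DAG) and run CFR on it. Their guarantee is shown in Table~\ref{tab:main}. It leaves two questions. The first, which they pose, is whether it extends to games that are not timeable; they point out that this needs a new definition of $k$. The second is whether the bases $b+1$ and $3$ are the right ones.

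\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & Carminati et al.~\cite{source} & This paper\\
\midrule
Games & timeable & all games without absentmindedness\\
Gap after $T$ iterations & $O(|\cH|\sqrt{k\log b/T})$ & $|\cI|\ln b/T$\\
Iteration & $O(|\cH|(b+1)^{k+1})$ & $O(|\cH|(b+1)^k)$ or $O(|\cH|+k^2|\Sigma|(\beta+1)^k)$\\
Iteration, with action recall & $O(3^k|\cH|\log|\mathcal A|)$ & $O(|\cH|+k^2|\Sigma|2^k)$\\
\bottomrule
\end{tabular}
\caption{Guarantees, with costs counted in arithmetic operations. The sets $\cH$, $\cI$, $\Sigma$ and $\mathcal A$ are the nodes, infosets, infoset--action pairs and actions. Outside timeable games, $k$ is the width of a given schedule.}\label{tab:main}
\end{table}

Our contributions are as follows. In Section~\ref{sec:schedules} we introduce \emph{schedules}, which arrange a player's infosets in a forest that need not follow the order of play. Every game without absentmindedness has one. The least width $k^*$ of a schedule is at most $k$ in timeable games, and it can be constant while the TB-DAG is exponentially large. An optimal schedule can be found in time $|\cH|^{O(k^*)}$. A schedule also has a \emph{private branching factor} $\beta\le b$, which equals $1$ for timeable games with action recall under the natural schedule.

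In Section~\ref{sec:algorithm} we prove the main theorem, Theorem~\ref{th:main}. We use a schedule to build an arithmetic circuit for a generating polynomial of the player's pure strategies. The gradient of this circuit is all that mirror prox needs. The saving in the base comes from summing over prescriptions by fast subset convolution instead of listing them.

In Section~\ref{sec:lower} we prove lower bounds. With action recall, every linear program for the strategy space needs size $(3-o(1))^k$, so our $2^k$ algorithm is exponentially faster than any method that writes down a DAG or a linear program for that space. Without action recall the corresponding bound is $(b+1-o(1))^k$. Both bounds match the bases of~\cite{source} and need no complexity assumption. We also show that improving our base $\beta+1$, for any $\beta$, would give a $(2-\Omega(1))^N$ algorithm for the satisfiability of general formulas in $N$ variables.

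\section{Preliminaries}

\subsection{Extensive-form games and strategies}

A game $G$ has two players and Nature. Its tree has node set $\cH$ and terminal nodes $\cZ$. At $z\in\cZ$ the first player receives $u(z)\in[-1,1]$ and the second receives $-u(z)$. We write $p(z)$ for the product of Nature's probabilities on the path to $z$. The set of infosets of both players is $\cI$, and every node has at most $b\ge2$ actions. Throughout, no path visits an infoset twice; that is, there is no \emph{absentmindedness}.

A \emph{move} is a pair $(I,a)$ of an infoset and one of its actions. The set $\Sigma$ of all moves satisfies $|\cI|\le|\Sigma|\le|\cH|$. Most definitions below concern one fixed player, and ``infoset'' and ``move'' then refer to that player's. Let $\sigma(z)$ be the set of the player's moves on the path to $z$. A \emph{pure strategy} $\pi$ is a set containing one move of each infoset. Its \emph{realization form} is the vector $\bm x\in\{0,1\}^{\cZ}$ with $\bm x[z]=1$ exactly when $\sigma(z)\subseteq\pi$. The convex hulls of these vectors for the two players are the mixed strategy spaces $\cX$ and $\cY$. With $\bm U=\operatorname{diag}(p(z)u(z))$, the \emph{gap} of a profile $(\bm x,\bm y)$ is
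\[
\max_{\bm x'\in\cX}\bm x'^{\top}\bm U\bm y-\min_{\bm y'\in\cY}\bm x^\top\bm U\bm y'.
\]
An \emph{$\eps$-Nash equilibrium} is a profile with gap at most $\eps$. A team is treated as a single player who owns the infosets of all its members.

\subsection{Information complexity}

The notions in this subsection are from~\cite{source}. An infoset $J$ \emph{remembers} the move $(I,a)$, and hence the infoset $I$, if the path to every node of $J$ uses $(I,a)$. We then write $(I,a)<(J,a')$ for every action $a'$ of $J$. This is a strict partial order on moves, and each $\sigma(z)$ is closed downward. We write $\max w$ for the set of maximal elements of a set $w$ of moves.

The game is \emph{timeable} if the nodes of each infoset have equal depth. In that case, call two nodes of equal depth adjacent if they are ancestors of nodes of a common infoset of the player, where a node counts as its own ancestor. The connected components of this graph are the \emph{public states}. The \emph{last-infosets} of a node $h$ are the player's infosets on the path to $h$, including $h$, that no other infoset on this path remembers. The \emph{information complexity} is the largest number of distinct last-infosets of the nodes of one public state, over both players.

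The \emph{record} of a node is the list of actions on its path, with each action not taken by the player replaced by $\bot$. The player has \emph{action recall} if the nodes of each infoset have the same record. Poker teams have action recall, since bets are public.

\subsection{Arithmetic circuits}

A circuit is a straight-line program with gates $+,-,\times$, and its size is its number of gates. We use two classical results.

\begin{theorem}[Fast subset convolution~\cite{BHKK07}]\label{th:conv}
Let $f$ and $g$ be functions on the subsets of an $n$-element set. The $2^n$ values $(f*g)(U)=\sum_{U'\subseteq U}f(U')g(U\setminus U')$ are computed by an explicit circuit of size $O(n^22^n)$. Every gate holds a signed sum of $2^{O(n)}$ terms, each an input or a product of two inputs.
\end{theorem}

\begin{theorem}[Reverse-mode differentiation~\cite{BS83}]\label{th:bs}
A circuit of size $N$ for a polynomial can be converted in linear time into a circuit of size $O(N)$ for the polynomial and all its first partial derivatives. If the first circuit has no subtraction, neither does the second.
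\end{theorem}

\section{Related research}

The closest work is~\cite{source}, which builds on the tree decompositions of Zhang and Sandholm~\cite{ZS22}, the two-player conversion of Carminati et al.~\cite{CCCG22}, and the TB-DAG of Zhang, Farina and Sandholm~\cite{ZFS23}. We keep their ideas of remembering, last-infosets and prescriptions. Our recursion is a form of variable elimination, as the construction of~\cite{ZS22} is. Gimbert, Paul and Srivathsan~\cite{GPS25} treat games without absentmindedness, timeable or not, by converting them into possibly much larger games with A-loss recall. Their conversion also reorders decisions.

The learning component of our algorithm is known. It is the mirror prox method of Nemirovski~\cite{Nem04}, run on the normal form through a generating polynomial as in the kernelized multiplicative weights of Farina et al.~\cite{FLLK22}. Rates of order $1/T$ for structured strategy spaces also appear in~\cite{FKS21,FKF24}. Our contribution on this side is the circuit. Fast subset convolution~\cite{BHKK07} is a standard way to accelerate dynamic programs on tree decompositions~\cite{vRBR09}, but we know of no earlier use of it for team equilibria.

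Lower bounds for linear programs through nonnegative rank go back to Yannakakis~\cite{Yan91}. Exponential bounds were proved by Fiorini et al.~\cite{FMPTW15}, with the explicit base $1.5$ for the correlation polytope in~\cite{KW15}, and were extended to approximations in~\cite{BFPS15}. We use the information-theoretic approach of Braverman and Moitra~\cite{BM13} and Braun and Pokutta~\cite{BP13}, with the direct-sum conditioning of Barak et al.~\cite{BBCR10}. The new ingredients are a version of this argument that loses nothing in the base, and a hard matrix for three-way partitions.

Finally, the $2^{o(k)}$ lower bound in~\cite{source} assumes the exponential time hypothesis. Refutations of that hypothesis, by subexponential algorithms for formulas of bounded clause width, were announced in October 2026~\cite{OAI26,MIT26}. We use neither the hypothesis nor its refutation.

\section{Information complexity without timing}\label{sec:schedules}

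\subsection{Schedules and signals}

Fix a player.

\begin{definition}[Schedule]
A \emph{schedule} is a rooted forest whose vertices, called \emph{stages}, are nonempty sets that partition the player's infosets, such that:
\begin{enumerate}
\item[(S1)] the infosets on any path of the game lie in distinct stages, all on one branch of the forest;
\item[(S2)] if $J$ remembers $I$, then the stage of $I$ is a proper ancestor of the stage of $J$.
\end{enumerate}
\end{definition}

Remembering is acyclic, so a schedule always exists: take a chain of singleton stages in a compatible order.

For a stage $P$, let $\Sigma_P$ be the set of moves of its infosets. Let $\cZ_P$ be the set of terminal nodes whose path visits an infoset of $P$ or of a descendant of $P$. By (S1), $\cZ_P$ is the disjoint union of the sets $\cZ_Q$ over the children $Q$ of $P$ and of the terminal nodes that \emph{end at} $P$, meaning that $P$ is the deepest stage they visit. For $z\in\cZ_P$, let $\sigma_P(z)$ consist of the moves of $\sigma(z)$ in $P$ and its ancestors, and let $\sigma_P^-(z)=\sigma_P(z)\setminus\Sigma_P$. If $Q$ is a child of $P$ and $z\in\cZ_Q$, then $\sigma_Q^-(z)=\sigma_P(z)$.

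\begin{definition}[Width]
The \emph{frontier} of $P$ is $F_P=\bigcup_{z\in\cZ_P}\max\sigma_P(z)$. The \emph{width} of a schedule is the largest number of infosets that have a move in one frontier. We write $k^*$ for the least integer such that each player has a schedule of width at most $k^*$.
\end{definition}

By (S2) we have $\Sigma_P\subseteq F_P$. We put $F_P^-=F_P\setminus\Sigma_P$. For a child $Q$ of $P$, let $M_Q=\Sigma_P\cap\bigcup_{z\in\cZ_Q}\sigma(z)$. These are the moves of $P$ that matter in the subtree of $Q$.

\begin{definition}[Signals]
The \emph{signals} at $P$ are the classes of the finest partition of $\Sigma_P$ in which every $M_Q$ lies inside one class. The \emph{private branching factor} of a schedule is the largest number of moves that one infoset has in one signal.
\end{definition}

The private branching factor is at most $b$. Moves in different signals have no later stage in common.

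\begin{lemma}\label{lem:frontier}
Let the schedule have private branching factor at most $\beta$, and let $Q$ be a child of $P$.
\begin{enumerate}
\item[(i)] For $z\in\cZ_Q$ we have $\max\sigma_P(z)\subseteq F_P^-\cup M_Q$. Also $F_Q^-\subseteq F_P^-\cup M_Q$.
\item[(ii)] Each infoset has at most $\beta$ moves in $F_Q^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim of (i) follows from $\cZ_Q\subseteq\cZ_P$. A maximal element of $\sigma_Q(z)$ outside $\Sigma_Q$ is also maximal in the subset $\sigma_P(z)$, which gives the second claim. For (ii), let the infoset lie in a proper ancestor $P'$ of $Q$, and let $Q'$ be the child of $P'$ in the direction of $Q$. Since $\cZ_Q\subseteq\cZ_{Q'}$, its moves in $F_Q$ all lie in $M_{Q'}$, and hence in one signal.
\end{proof}

\subsection{Timeable games}

\begin{proposition}\label{pr:timeable}
In a timeable game of information complexity $k$, each player has a schedule of width at most $k$ that can be computed in polynomial time. If the player has action recall, its private branching factor is $1$.
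\end{proposition}
\begin{proof}
The parents of adjacent nodes are equal or adjacent, so the public states form a tree. Each infoset lies inside one public state. For each public state that contains infosets of the player, take the set of those infosets as a stage, and order the stages as in the tree. We call this the \emph{public-state schedule}. A path of the game runs down one branch of the tree, which gives (S1) and (S2).

If $z\in\cZ_P$, the path to $z$ contains a node $h$ in the public state of $P$. The set $\sigma_P(z)$ consists of the player's moves at $h$ and its ancestors. The infosets of its maximal elements are therefore the last-infosets of $h$, and the width is at most $k$.

With action recall, adjacent nodes have the same record, so all nodes of a public state do. Every path to $\cZ_Q$ passes through the public state of $Q$, so all moves in $M_Q$ use the same action label. Hence each signal uses one label and contains at most one move of each infoset.
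\end{proof}

\begin{example}
Nature picks $i\in\{1,\dots,n\}$. The player then chooses a bit at infoset $I_i$ and a bit at infoset $I_{i+1}$, where $I_{n+1}=I_1$. This game is not timeable. No infoset remembers another, and the chain $\{I_1\},\dots,\{I_n\}$ is a schedule of width at most $3$: the frontier at $I_i$ involves only $I_1$, $I_{i-1}$ and $I_i$.

Now let $n\ge4$ be even, and let the infoset of odd index always act first. The game becomes timeable, and the same chain still has width at most $3$. However, all children of the root form one belief of the TB-DAG, and that belief has $2^{n/2}$ prescriptions.
\end{example}

For games that are not timeable, a schedule can be supplied with the game or found by search.

\begin{proposition}\label{pr:search}
Schedules of width at most $k^*$ can be computed in time $|\cH|^{2k^*+O(1)}$.
\end{proposition}

The proof is in Appendix~\ref{app:schedules}.

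\subsection{Plans}

Given a schedule, we use the following version of reduced pure strategies.

\begin{definition}[Plan]
Let $\rho$ be a set of moves. An infoset $J$ in stage $P$ is \emph{active} under $\rho$ if $\sigma_P^-(z)\subseteq\rho$ for some $z$ whose path visits $J$. The set $\rho$ is a \emph{plan} if it contains exactly one move of each active infoset and no other move. We define $\bm x_\rho\in\{0,1\}^{\cZ}$ by $\bm x_\rho[z]=\one[\sigma(z)\subseteq\rho]$.
\end{definition}

\begin{lemma}\label{lem:plans}
Plans are closed downward. The vectors $\bm x_\rho$ are exactly the realization forms of pure strategies, and there are at most as many plans as pure strategies.
\end{lemma}
\begin{proof}
Suppose a plan $\rho$ contains a move of $J\in P$, and let $z$ witness that $J$ is active. Every move remembered by $J$ is in $\sigma(z)$. By (S2) it is in $\sigma_P^-(z)\subseteq\rho$.

Whether an infoset is active depends only on the moves in proper ancestors of its stage. So a pure strategy $\pi$ contains exactly one plan $\rho$, obtained by going down the forest and keeping the moves of $\pi$ at active infosets. Every plan is contained in some pure strategy. If $\sigma(z)\subseteq\pi$, then by induction down the branch of $z$, each infoset on its path is active with witness $z$. Thus $\sigma(z)\subseteq\rho$, and $\bm x_\rho$ is the realization form of $\pi$.
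\end{proof}

\section{Mixed Nash computation through partition polynomials}\label{sec:algorithm}

The \emph{partition polynomial} of a schedule, in variables $\lambda_z$ for $z\in\cZ$, is
\[
\Phi(\lambda)=\sum_{\text{plans }\rho}\ \prod_{z:\,\sigma(z)\subseteq\rho}\lambda_z .
\]
We first compute $\Phi$ by a small circuit and then use the circuit to solve the game.

\subsection{Circuit construction}

Call a set of moves \emph{consistent} if it has at most one move of each infoset. A \emph{prescription} for a set $U$ of infosets consists of one move of each infoset in $U$.

Consider a stage $P$. Assign each child $Q$ to the signal that contains $M_Q$, or to any signal if $M_Q$ is empty. Assign each terminal node that ends at $P$ to the signal that contains its move in $\Sigma_P$. For a set $w$ of moves and a child $Q$, put
\[
U_Q(w)=\{J\in Q:\ \max\sigma_P(z)\subseteq w\text{ for some $z$ whose path visits $J$}\}.
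\]
We define two kinds of tables of polynomials, from the leaves upward. For a signal $S$ at $P$ and a consistent $w\subseteq F_P^-\cup S$, let
\begin{equation}\label{eq:E}
E_S(w)=\prod_{\substack{z\text{ assigned to }S\\ \max\sigma(z)\subseteq w}}\lambda_z\ \cdot\prod_{Q\text{ assigned to }S}V_Q\bigl(w\cap F_Q^-,\,U_Q(w)\bigr).
\end{equation}
For a consistent $o\subseteq F_P^-$ and $U\subseteq P$, let
\begin{equation}\label{eq:V}
V_P(o,U)=\sum_{\text{prescriptions $\alpha$ for $U$}}\ \ \prod_{\text{signals $S$ at $P$}}E_S\bigl(o\cup(\alpha\cap S)\bigr).
\end{equation}

\begin{lemma}\label{lem:correct}
We have $\Phi=\prod_{z:\,\sigma(z)=\emptyset}\lambda_z\cdot\prod_{\text{roots }P}V_P(\emptyset,P)$. This remains true if the signals at each stage are replaced by the classes of any coarser partition.
\end{lemma}
\begin{proof}
Let $\rho^-$ be the restriction of a plan to the proper ancestors of $P$. Put $o=\rho^-\cap F_P^-$, and let $U$ be the set of infosets of $P$ that are active under $\rho^-$. A \emph{continuation} is a set $\rho'$ of moves in the subtree of $P$ that contains exactly one move of each infoset of the subtree active under $\rho^-\cup\rho'$, and no other move. We show by induction from the leaves that
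\[
V_P(o,U)=\sum_{\text{continuations }\rho'}\ \prod_{z\in\cZ_P:\ \sigma(z)\subseteq\rho^-\cup\rho'}\lambda_z .
\]
By (S1), a continuation consists of a prescription $\alpha$ for $U$ and, independently for each child, a continuation of $\rho^-\cup\alpha$ in that child's subtree. Fix $\alpha$ and a signal $S$, and let $w=o\cup(\alpha\cap S)$.

Take a terminal node $z$ that is assigned to $S$, or that lies in $\cZ_Q$ for a child $Q$ assigned to $S$. The set $\rho^-\cup\alpha$ is the restriction of a plan to $P$ and its ancestors, so it is closed downward by Lemma~\ref{lem:plans} and (S2). Also $\max\sigma_P(z)\subseteq F_P^-\cup S$, by the choice of $S$ and Lemma~\ref{lem:frontier}(i). Therefore
\[
\sigma_P(z)\subseteq\rho^-\cup\alpha\iff\max\sigma_P(z)\subseteq w .
\]
So the first product in \eqref{eq:E} is over the terminal nodes assigned to $S$ that are played, and $U_Q(w)$ is the set of active infosets of $Q$. Lemma~\ref{lem:frontier}(i) also gives $w\cap F_Q^-=(\rho^-\cup\alpha)\cap F_Q^-$. By induction, the factor of $Q$ in \eqref{eq:E} is the sum over its continuations. Multiplying over $S$ and summing over $\alpha$ proves the claim.

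At a root all infosets are active, and different trees of the forest are independent. The only property of signals we used is that each $M_Q$ lies inside one class.
\end{proof}

\subsection{Size analysis of the circuit}

\begin{theorem}\label{th:circuit}
For a schedule of width at most $k$ and private branching factor at most $\beta$, the polynomial $\Phi$ has
\begin{enumerate}
\item[(a)] a circuit of size $O(|\cH|(b+1)^k)$ without subtraction, and
\item[(b)] a circuit of size $O(|\cH|+k^2|\Sigma|(\beta+1)^k)$.
\end{enumerate}
They can be built in time $(b+1)^k\poly(|\cH|)$ and $(\beta+1)^k\poly(|\cH|)$, respectively.
\end{theorem}
\begin{proof}
The indices in \eqref{eq:E}, such as $U_Q(w)$, do not depend on $\lambda$. They are computed once, in polynomial time per table entry, when the circuit is built.

(a) Use the partition with the single class $S=\Sigma_P$ at each stage. The table $E_S$ has at most $(b+1)^k$ entries. Each costs one multiplication per child of $P$ and per terminal node ending at $P$, and each occurs in exactly one sum \eqref{eq:V}. Summing over stages gives $O((|\cZ|+|\cI|)(b+1)^k)$ gates.

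(b) At most $k-|P|$ infosets have moves in $F_P^-$. By Lemma~\ref{lem:frontier}(ii), there are at most $(\beta+1)^{k-|P|}$ choices of $o$, and each table $E_S$ has at most $(\beta+1)^k$ entries.

To obtain the first product in \eqref{eq:E}, let $\varphi(w)$ initially be the product of the $\lambda_z$ with $z$ assigned to $S$ and $\max\sigma(z)=w$. Then go through the at most $k$ infosets. For each, and for every $w$ containing a move $e$ of that infoset, multiply $\varphi(w)$ by $\varphi(w\setminus\{e\})$. At the end, $\varphi(w)$ is the product of the initial values over all subsets of $w$, as required. This takes $O(k(\beta+1)^k)$ gates per signal and one gate per terminal node. The second product takes $(\beta+1)^k$ gates per child.

For $U'\subseteq P$, let $f_{S,o}(U')$ be the sum of $E_S(o\cup\alpha)$ over the prescriptions $\alpha\subseteq S$ for $U'$. For a given $S$, these sums use each entry of $E_S$ once. A prescription for $U$ amounts to a partition of $U$ into parts indexed by the signals $S_1,\dots,S_\ell$, together with a prescription inside $S_i$ for the $i$th part. Hence
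\[
V_P(o,\cdot)=f_{S_1,o}*f_{S_2,o}*\dots*f_{S_\ell,o}.
\]
By Theorem~\ref{th:conv}, the cost per signal, over all $o$, is $O\bigl((\beta+1)^{k-|P|}|P|^22^{|P|}\bigr)=O(k^2(\beta+1)^k)$. In total there are at most $|\Sigma|$ signals and at most $|\Sigma|$ children.
\end{proof}

\subsection{Equilibrium computation}

For $\theta\in\R^{\cZ}$, the \emph{Gibbs distribution} gives each plan $\rho$ a probability proportional to $\exp\ip{\theta,\bm x_\rho}$. Since $\Phi$ is multilinear, the realization form of this mixed strategy is
\begin{equation}\label{eq:marginal}
\bm m(\theta)[z]=\frac{\lambda_z\,\partial_z\Phi(\lambda)}{\Phi(\lambda)},\qquad\text{where }\lambda_z=e^{\theta[z]}.
\end{equation}
Algorithm~\ref{al:main} uses these maps, written $\bm m_1$ and $\bm m_2$ for the two players.

\begin{algorithm}[ht]
\caption{Mirror prox on plans}\label{al:main}
\begin{algorithmic}[1]
\State $\theta_1\gets0$, \ $\theta_2\gets0$
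\For{$t=1,\dots,T$}
\State $\tilde\theta_1\gets\theta_1+\bm U\bm m_2(\theta_2)$, \ $\tilde\theta_2\gets\theta_2-\bm U\bm m_1(\theta_1)$
\State $\bm x^t\gets\bm m_1(\tilde\theta_1)$, \ $\bm y^t\gets\bm m_2(\tilde\theta_2)$
\State $\theta_1\gets\theta_1+\bm U\bm y^t$, \ $\theta_2\gets\theta_2-\bm U\bm x^t$
\EndFor
\State \Return for each player $i$, the uniform mixture of the $T$ Gibbs distributions with parameters $\tilde\theta_i$
\end{algorithmic}
\end{algorithm}

The output has realization form $(\frac1T\sum_t\bm x^t,\frac1T\sum_t\bm y^t)$. The next lemma is the usual analysis of mirror prox~\cite{Nem04}, with rounding errors included. It is proved in Appendix~\ref{app:algorithm}.

\begin{lemma}\label{lem:prox}
If every evaluation of $\bm m_1$ and $\bm m_2$ has error at most $\delta$ in each coordinate, the output of Algorithm~\ref{al:main} has gap at most $|\cI|\ln b/T+12\delta|\cZ|$.
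\end{lemma}

\begin{theorem}[Main theorem]\label{th:main}
Let $G$ be a two-player zero-sum game without absentmindedness. Suppose each player is given a schedule of width at most $k$ and private branching factor at most $\beta$. After $T$ iterations, Algorithm~\ref{al:main} returns a profile with gap at most $|\cI|\ln b/T$. Once the circuits are built, an iteration takes
\[
O\Bigl(\min\bigl\{|\cH|(b+1)^k,\ \ |\cH|+k^2|\Sigma|(\beta+1)^k\bigr\}\Bigr)
\]
arithmetic operations, including $O(|\cZ|)$ exponentials. Moreover, an $\eps$-Nash equilibrium can be computed with $(\beta+1)^k\poly(|G|,1/\eps)$ bit operations, where $|G|$ is the encoding length of the game.
\end{theorem}
\begin{proof}
The gap is Lemma~\ref{lem:prox} with $\delta=0$. An iteration evaluates \eqref{eq:marginal} four times, so its cost follows from Theorems~\ref{th:circuit} and~\ref{th:bs}.

For the bit complexity, take $T=\lceil2|\cI|\ln b/\eps\rceil$ and $\delta=\eps/(24|\cZ|)$, where $\eps\le1$. We keep all computed realization probabilities in $[0,1]$, so all parameters lie in $[-T,T]$. Replace each $e^{\theta[z]}$ by a dyadic rational $\lambda_z$ that has $O(T+\log(|\cZ|/\delta))$ bits and is within a factor $e^{\delta/(8|\cZ|)}$ of it. This changes the probability of each plan by a factor of at most $e^{\delta/4}$, and so changes each coordinate of $\bm m(\theta)$ by at most $\delta/2$. Compute the coordinate of $z$ exactly, as $1-\Phi(\lambda|_{\lambda_z=0})/\Phi(\lambda)$, using circuit (b). Then round it to within $\delta/2$.

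Every table entry, partial product and partial convolution in the circuit is a sum of at most $b^{|\cI|}$ multilinear monomials in $\lambda$. With Theorem~\ref{th:conv}, this shows that every gate holds a number with $\poly(|\cH|,T,\log(1/\delta))$ bits. By Lemma~\ref{lem:prox}, the gap is at most $\eps$.
\end{proof}

Propositions~\ref{pr:timeable} and~\ref{pr:search} supply the schedules.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(i)] Theorem~\ref{th:main} holds for every timeable game, with $k$ its information complexity and some $\beta\le b$.
\item[(ii)] If in addition both players have action recall, an iteration takes $O(|\cH|+k^2|\Sigma|2^k)$ operations, and an $\eps$-Nash equilibrium can be computed with $2^k\poly(|G|,1/\eps)$ bit operations.
\item[(iii)] In every game without absentmindedness, an $\eps$-Nash equilibrium can be computed with $|\cH|^{O(k^*)}\poly(|G|,1/\eps)$ bit operations.
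\end{enumerate}
\end{corollary}

Thus each entry of Table~\ref{tab:main} improves. In particular, the number of iterations falls from $O(|\cH|^2k\log b/\eps^2)$ to $O(|\cI|\log b/\eps)$. The two circuits differ numerically. Circuit (a) only adds and multiplies positive numbers. Circuit (b) relies on cancellation, which is why the proof above evaluates it exactly.

\section{Lower bounds}\label{sec:lower}

The lower bounds hold already for one team of two members with no opponent. The proofs of both theorems in this section are in Appendix~\ref{app:lower}.

\subsection{Size of linear representations}

\begin{definition}
Fix the tree, infosets and chance probabilities of a one-player game. A \emph{linear representation of size $N$} is a set $\mathcal P\supseteq\cX$ that is the affine image of a polyhedron defined by $N$ inequalities and any number of equations. It is \emph{$\eps$-accurate} if, for every $u\in[-1,1]^{\cZ}$, the maximum of $\sum_zp(z)u(z)\bm x[z]$ over $\mathcal P$ exceeds its maximum over $\cX$ by at most $\eps$.
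\end{definition}

The flow constraints of the TB-DAG, or of any other DAG-form decision problem for $\cX$, are a $0$-accurate representation with one inequality per observation point.

\begin{theorem}\label{th:lp}
Fix $0<\gamma<1$ and $b\ge2$. There are a constant $c$ and two families of timeable one-player games, each indexed by infinitely many integers $k$, such that the game of index $k$ has information complexity at most $k$ and at most $k^c$ nodes, and the following hold.
\begin{enumerate}
\item[(a)] In the first family the branching factor is $b$, and every $k^{-c}$-accurate linear representation has size at least $(b+1-\gamma)^k$.
\item[(b)] In the second family the player has action recall, and every $k^{-c}$-accurate linear representation has size at least $(3-\gamma)^k$.
\end{enumerate}
\end{theorem}

So both bases of~\cite{source} are optimal among linear representations. Yet Corollary~\ref{cor:main}(ii) solves the games in (b) to accuracy $k^{-c}$ in time $2^k\poly(k)$, for any payoffs of polynomial bit length.

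\subsection{Running time}

In the next statement, $\beta$ bounds the private branching factor of the public-state schedule.

\begin{theorem}\label{th:sat}
Fix $\beta\ge1$ and $0<\gamma<1$. Suppose the value of a timeable one-player game with information complexity at most $k$ and private branching factor at most $\beta$ can be computed to within $\eps$ in time $(\beta+1-\gamma)^k\poly(|G|,1/\eps)$. Then, for some $\gamma'>0$, satisfiability of Boolean formulas over $\{\wedge,\vee,\neg\}$ with $N$ variables and size $s$ can be decided in time $(2-\gamma')^N\poly(s)$.

It suffices that the algorithm works for branching factor $\max\{2,\beta\}$ and, when $\beta=1$, for games with action recall.
\end{theorem}

The formulas here may have any depth and any size. We know of no such algorithm for them.

\section{Conclusion}

Schedules extend information complexity to games without timing, and partition polynomials solve these games at rate $1/T$ with exponential factor $(\beta+1)^k$. With action recall, the optimal base for linear representations is exactly $3$, while base $2$ is achievable algorithmically.

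Our results have limits. The bounds are for the worst case, and on a particular game the TB-DAG may be smaller than our circuit; we report no experiments. The optimality of the base $\beta+1$ for arbitrary algorithms is conditional. We do not treat absentmindedness, where mixtures of pure strategies are no longer an adequate strategy space~\cite{PR97}.

Two questions remain open. The first is whether a schedule of width $O(k^*)$ can be found in time $f(k^*)\poly(|\cH|)$ for some function $f$. The second is whether, with action recall, the base $2$ can be combined with a running time polynomial in $\log(1/\eps)$.

\begin{thebibliography}{99}\small
\bibitem{ACP87} S.~Arnborg, D.~Corneil, A.~Proskurowski. Complexity of finding embeddings in a $k$-tree. \emph{SIAM J. Algebraic Discrete Methods}, 1987.
\bibitem{BBCR10} B.~Barak, M.~Braverman, X.~Chen, A.~Rao. How to compress interactive communication. \emph{STOC}, 2010.
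\bibitem{BS83} W.~Baur, V.~Strassen. The complexity of partial derivatives. \emph{Theoretical Computer Science}, 1983.
\bibitem{BHKK07} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, M.~Koivisto. Fourier meets M\"obius: fast subset convolution. \emph{STOC}, 2007.
\bibitem{BFPS15} G.~Braun, S.~Fiorini, S.~Pokutta, D.~Steurer. Approximation limits of linear programs (beyond hierarchies). \emph{Mathematics of Operations Research}, 2015.
\bibitem{BP13} G.~Braun, S.~Pokutta. Common information and unique disjointness. \emph{FOCS}, 2013.
\bibitem{BM13} M.~Braverman, A.~Moitra. An information complexity approach to extended formulations. \emph{STOC}, 2013.
\bibitem{CCCG22} L.~Carminati, F.~Cacciamani, M.~Ciccone, N.~Gatti. A marriage between adversarial team games and 2-player games: enabling abstractions, no-regret learning, and subgame solving. \emph{ICML}, 2022.
\bibitem{source} L.~Carminati, B.~H. Zhang, F.~Cacciamani, J.~Li, G.~Farina, N.~Gatti, T.~Sandholm. Efficient representations for team and imperfect-recall equilibrium computation. arXiv:2605.01841, 2026.
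\bibitem{CG18} A.~Celli, N.~Gatti. Computational results for extensive-form adversarial team games. \emph{AAAI}, 2018.
\bibitem{FKF24} Z.~Fan, C.~Kroer, G.~Farina. On the optimality of dilated entropy and lower bounds for online learning in extensive-form games. arXiv:2410.23398, 2024.
\bibitem{FKS21} G.~Farina, C.~Kroer, T.~Sandholm. Better regularization for sequential decision spaces: fast convergence rates for Nash, correlated, and team equilibria. arXiv:2105.12954, 2021.
\bibitem{FLLK22} G.~Farina, C.-W. Lee, H.~Luo, C.~Kroer. Kernelized multiplicative weights for 0/1-polyhedral games. \emph{ICML}, 2022.
\bibitem{FMPTW15} S.~Fiorini, S.~Massar, S.~Pokutta, H.~R. Tiwary, R.~de Wolf. Exponential lower bounds for polytopes in combinatorial optimization. \emph{J. ACM}, 2015.
\bibitem{GPS25} H.~Gimbert, S.~Paul, B.~Srivathsan. Simplifying imperfect recall games. \emph{AAMAS}, 2025. arXiv:2502.13933.
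\bibitem{GLS02} G.~Gottlob, N.~Leone, F.~Scarcello. Hypertree decompositions and tractable queries. \emph{J. Computer and System Sciences}, 2002.
\bibitem{KW15} V.~Kaibel, S.~Weltge. A short proof that the extension complexity of the correlation polytope grows exponentially. \emph{Discrete \& Computational Geometry}, 2015.
\bibitem{KM92} D.~Koller, N.~Megiddo. The complexity of two-person zero-sum games in extensive form. \emph{Games and Economic Behavior}, 1992.
\bibitem{LMS11} D.~Lokshtanov, D.~Marx, S.~Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. \emph{SODA}, 2011.
\bibitem{MIT26} MIT Hardness Group et al. ETH is dead, long live SH. arXiv:2611.02650, 2026.
\bibitem{Nem04} A.~Nemirovski. Prox-method with rate of convergence $O(1/t)$ for variational inequalities with Lipschitz continuous monotone operators and smooth convex-concave saddle point problems. \emph{SIAM J. Optimization}, 2004.
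\bibitem{OAI26} OpenAI. The exponential time hypothesis is false. Preprint, October 2026.
\bibitem{PR97} M.~Piccione, A.~Rubinstein. On the interpretation of decision problems with imperfect recall. \emph{Games and Economic Behavior}, 1997.
\bibitem{vRBR09} J.~van Rooij, H.~Bodlaender, P.~Rossmanith. Dynamic programming on tree decompositions using generalised fast subset convolution. \emph{ESA}, 2009.
\bibitem{vS96} B.~von Stengel. Efficient computation of behavior strategies. \emph{Games and Economic Behavior}, 1996.
\bibitem{Yan91} M.~Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{J. Computer and System Sciences}, 1991.
\bibitem{ZFS23} B.~H. Zhang, G.~Farina, T.~Sandholm. Team belief DAG: generalizing the sequence form to team games for fast computation of correlated team max-min equilibria via regret minimization. \emph{ICML}, 2023.
\bibitem{ZS22} B.~H. Zhang, T.~Sandholm. Team correlated equilibria in zero-sum extensive-form games via tree decompositions. \emph{AAAI}, 2022.
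\bibitem{ZJBP07} M.~Zinkevich, M.~Johanson, M.~Bowling, C.~Piccione. Regret minimization in games with incomplete information. \emph{NIPS}, 2007.
\end{thebibliography}

\appendix

\section{Omitted Proofs from Section~\ref{sec:schedules}}\label{app:schedules}

\begin{proof}[Proof of Proposition~\ref{pr:search}]
The method follows the component-based algorithms for treewidth~\cite{ACP87} and hypertree width~\cite{GLS02}. For $k=1,2,\dots$ we decide whether the player has a schedule of width at most $k$. Let $\Gamma$ be the graph on the player's infosets in which two infosets are adjacent if some path visits both.

\emph{Normal form.} Let $C$ be the set of infosets in the subtree of a stage $P$. The frontier $F_P$ depends only on $(C,P)$. Indeed, $\cZ_P$ consists of the terminal nodes whose paths visit $C$, and $\sigma_P(z)$ is $\sigma(z)$ without the moves of $C\setminus P$. If $\Gamma[C]$ is disconnected, replace the subtree by its restrictions to the components, dropping empty stages. This preserves (S1) and (S2) and enlarges no frontier. Working from the top down, we may assume that every subtree is connected in $\Gamma$. The trees of the forest are then the components of $\Gamma$, and the child subtrees of $P$ are the components of $\Gamma[C\setminus P]$.

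\emph{Candidates.} For a set $L$ of infosets, let $D(L)$ consist of $L$ and all infosets remembered by members of $L$. Call $C$ a \emph{candidate} if it is a component of $\Gamma-D(L)$ for some $L$ with $|L|\le k$. There are at most $|\cH|^{k+O(1)}$ candidates.

Every subtree of a normal-form schedule of width at most $k$ is a candidate. For a whole tree, take $L=\emptyset$. For the subtree $C$ of a child $Q$ of $P$, let $L$ be the set of infosets with a move in $F_P$. Then $D(L)$ lies in $P$ and its ancestors, so it misses $C$. A neighbor of $C$ outside $C$ has a move in $\sigma_P(z)$ for some $z\in\cZ_Q$. That move is equal to or below a maximal element of $\sigma_P(z)$, so the neighbor is in $D(L)$. Thus $C$ is a component of $\Gamma-D(L)$.

\emph{Dynamic program.} Process the candidates in order of size. Mark $C$ if there is a nonempty $P\subseteq C$ with $|P|\le k$ such that:
\begin{itemize}
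\item $P$ is independent in $\Gamma$, and no member of $P$ remembers a member of $C$;
\item the frontier determined by $(C,P)$ involves at most $k$ infosets;
\item every component of $\Gamma[C\setminus P]$ is marked.
\end{itemize}
This takes time $|\cH|^{2k+O(1)}$. If a schedule of width at most $k$ exists, all components of $\Gamma$ get marked.

Conversely, if they are all marked, the chosen sets $P$ form a forest. Two adjacent infosets stay in one component until one of them is placed, and they are never placed together. This gives (S1). If $J$ remembers $I$, then they are adjacent, and $J$ cannot be placed before $I$. This gives (S2). The second condition bounds the width.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:algorithm}}\label{app:algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:prox}]
Let $M$ be the payoff matrix indexed by the plans of the two players. Its entries lie in $[-1,1]$. For a pair $r=(r_1,r_2)$ of distributions over plans, let $\Psi(r)=(-Mr_2,M^\top r_1)$. Let $D$ denote the sum over both players of the Kullback--Leibler divergences, in nats.

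Fix an iteration. Let $r$, $\tilde r$ and $r^+$ be the pairs of Gibbs distributions for the initial parameters, for $\tilde\theta$, and for the updated parameters. For each player, $\tilde r\propto re^{-g}$ and $r^+\propto re^{-\tilde g}$, where $g$ and $\tilde g$ are entrywise within $\delta'=\delta|\cZ|$ of $\Psi(r)$ and $\Psi(\tilde r)$.

Whenever $r'\propto re^{-g}$, every pair $v$ satisfies $\ip{g,r'-v}=D(v\|r)-D(v\|r')-D(r'\|r)$. Apply this to $\ip{g,\tilde r-r^+}$ and to $\ip{\tilde g,r^+-v}$ to get
\[
\ip{\tilde g,\tilde r-v}=D(v\|r)-D(v\|r^+)+\ip{\tilde g-g,\tilde r-r^+}-D(\tilde r\|r)-D(r^+\|\tilde r).
\]
By the bound on $M$ and Pinsker's inequality,
\begin{align*}
\ip{\tilde g-g,\tilde r-r^+}&\le\|\tilde r_2-r_2\|_1\|\tilde r_1-r_1^+\|_1+\|\tilde r_1-r_1\|_1\|\tilde r_2-r_2^+\|_1+8\delta'\\
&\le D(\tilde r\|r)+D(r^+\|\tilde r)+8\delta'.
\end{align*}
Replacing $\tilde g$ by $\Psi(\tilde r)$ in $\ip{\tilde g,\tilde r-v}$ costs at most $4\delta'$ more. Therefore
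\[
v_1^\top M\tilde r_2-\tilde r_1^\top Mv_2=\ip{\Psi(\tilde r),\tilde r-v}\le D(v\|r)-D(v\|r^+)+12\delta'.
\]
Average over the iterations. The initial distributions are uniform, so by Lemma~\ref{lem:plans} the initial divergence is at most $|\cI|\ln b$. By the same lemma, maximizing the averaged left side over $v$ gives the gap.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:lower}}\label{app:lower}

Logarithms in this appendix are binary. The plain letters $x$ and $y$ denote assignments and matrix indices, not realization forms.

\subsection{Sender--receiver games}

A \emph{receiver tree} is a finite tree whose internal nodes belong either to Nature or to a team member called the receiver. The other team member is the sender. We use two games. In both, a chance node with more than two children is replaced by a binary tree of chance nodes whose leaves have equal depth.

\paragraph{The private game.} The parameters are $n$, $\beta$ and a receiver tree $R$. Nature draws a type $v\in\{0,\dots,n\}$ uniformly and shows it to the sender. The sender either stops, which ends the game with payoff $0$, or continues. After continuing, the sender picks $j\in\{1,\dots,\beta\}$. Type $0$ must continue and pick $1$. Then $R$ is played. The receiver sees the current node of $R$, but neither $v$ nor $j$.

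A strategy of the sender is an assignment $x\in\{0,\dots,\beta\}^n$, where $0$ means stop. To each leaf $\ell$ of $R$ we may attach any affine function $f_\ell$ of the indicators $\one[x_v=j]$, $j\ge1$, with coefficients in $[-1,1]$. To do so, let the payoff at $(v,j,\ell)$ be the corresponding coefficient, with type $0$ carrying the constant term. The expected payoff is then $\E f_\ell(x)/(n+1)$, where $\ell$ is the leaf reached in $R$.

The game is timeable. A public state inside $R$ lies over a single node of $R$. The last-infosets in any public state include at most one per sender type and at most one of the receiver. So the information complexity is at most $n+2$. The branching factor is at most $\max\{2,\beta\}$. The private branching factor is at most $\beta$, because stopping ends the game and the receiver sees its own moves. If $\beta=1$, the team has action recall.

\paragraph{The public game.} The parameters are $n$ and receiver trees $R_1,R_2,R_3$. Nature draws uniformly one of the types $1,\dots,n$ or one of three extra types. The sender sees the type and picks $j\in\{1,2,3\}$; the $j$th extra type must pick $j$. Then $R_j$ is played. The receiver sees $j$ and the current node, but not the type.

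A strategy of the sender is an assignment $x\in\{1,2,3\}^n$. A leaf of $R_j$ may carry any affine function $f_\ell$ of the indicators $\one[x_v=j]$, for this $j$, with coefficients in $[-1,1]$. The expected payoff is the sum over the three trees of $\E f_\ell(x)/(n+3)$. The game is timeable, has action recall, and has information complexity at most $n+3$.

\subsection{Reduction from formula satisfiability}

\begin{proof}[Proof of Theorem~\ref{th:sat}]
We group variables as in~\cite{LMS11}. Choose a constant $m$ so large that $g=\lfloor m\log(\beta+1)\rfloor$ satisfies $(\beta+1-\gamma)^m<2^g$. Encode each group of $g$ Boolean variables through a fixed surjection $\{0,\dots,\beta\}^m\to\{0,1\}^g$. This uses $n=m\lceil N/g\rceil$ coordinates.

Push negations down to the literals, and replace each literal by a formula of constant size in the atoms $[x_v=j]$, $0\le j\le\beta$. We obtain a formula with binary $\wedge$ and $\vee$ gates and $s'=O(s)$ leaves that is satisfiable exactly when the original one is.

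Use this formula as the receiver tree of the private game. The receiver moves at $\vee$ gates. Nature moves at $\wedge$ gates, choosing a child with probability proportional to its number of leaves. At a leaf, $f_\ell$ is the indicator of the atom. This is allowed because $\one[x_v=0]=1-\sum_{j\ge1}\one[x_v=j]$.

If $x$ satisfies the formula, the receiver can ensure that only true atoms are reached, and the payoff is $1/(n+1)$. If it does not, every pure strategy of the receiver is consistent with some path of false subformulas down to a false atom. Nature follows that path with probability at least $1/s'$, so the payoff is at most $(1-1/s')/(n+1)$. Hence accuracy $\eps=1/(3s'(n+1))$ decides satisfiability. The time is $(\beta+1-\gamma)^{n+2}\poly(s)\le(2-\gamma')^N\poly(s)$ for some $\gamma'>0$.
\end{proof}

\subsection{From linear representations to nonnegative rank}

The \emph{nonnegative rank} of a matrix is the least number of nonnegative rank-one matrices that sum to it.

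Fix a constant $r$. A function of the sender's assignment is \emph{$r$-local} if it is a constant plus at most $3n^2$ terms, each with values in $[-1,1]$ and each depending on at most $r$ coordinates. For the public game we require more: each term depends only on which of its coordinates equal $j$, for a single $j$ that may vary from term to term.

A \emph{test} is a conjunction of between $1$ and $r$ conditions on distinct coordinates. In the private game each condition has the form $x_v=j$ with $0\le j\le\beta$. In the tree $R_j$ of the public game, each has the form $x_v=j$ or $x_v\ne j$. Let $G_{n,r}$ be the private or public game in which each receiver tree has Nature draw a test uniformly, after which the receiver accepts or rejects. It has $n^{O(r)}$ nodes.

\begin{lemma}\label{lem:rank}
There is $\Lambda=n^{O(r)}$ with the following property. If $G_{n,r}$ has an $\eps$-accurate linear representation of size $N$, then for every finite family $(F_y)$ of nonnegative $r$-local functions, the matrix $(F_y(x)+\Lambda\eps)_{x,y}$ has nonnegative rank at most $N+1$.
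\end{lemma}
\begin{proof}
One minus a term is a combination of indicators of tests with coefficients in $[0,2]$. So
\[
F_y(x)=\kappa_y-\sum_{\text{tests }e}w_{y,e}\one[e\text{ holds at }x],\qquad 0\le w_{y,e}\le6n^2,
\]
for some constant $\kappa_y$. Define payoffs depending on $y$. Rejecting carries the function $0$. Accepting a test $e$ with $|e|$ conditions carries
\[
\frac{w_{y,e}}{6n^2r}\bigl(\#\{\text{conditions of $e$ that hold}\}-|e|+1\bigr).
\]
This is an allowed affine function. The bracket equals $1$ if $e$ holds and is at most $0$ otherwise.

Let $\bm q_x\in\cX$ be the pure strategy in which the sender plays $x$ and the receiver accepts exactly the tests that hold. It does not depend on $y$. For every $y$ it is optimal among the strategies with assignment $x$, and it earns $(\kappa_y-F_y(x))/\Lambda$. Here $\Lambda$ is $6n^2r$ times the number of types times the number of tests in one receiver tree.

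Since $F_y\ge0$, the payoff is at most $\kappa_y/\Lambda$ on $\cX$, and so at most $\kappa_y/\Lambda+\eps$ on the representation. The slack of this inequality at $\bm q_x$ is $F_y(x)/\Lambda+\eps$. Fix a preimage of each $\bm q_x$ in the defining polyhedron. By Farkas' lemma, the slack is a combination of the constant $1$ and of the slacks of the $N$ defining inequalities at that preimage, with nonnegative coefficients depending only on $y$.
\end{proof}

\subsection{A direct-sum lemma}

A \emph{block} consists of finite sets $\sX$ and $\sY$, disjoint sets $\cG,\cB\subseteq\sX\times\sY$ of \emph{good} and \emph{bad} pairs, and a distribution $\mu$ on $\cG$ whose first marginal is uniform on $\sX$. We write $(X,Y)$ for a sample from $\mu$.

\begin{lemma}\label{lem:sum}
Let $K\ge1$ and $0<\tau\le1$, and put $\delta=|\sX|^{-1/\tau}$. Suppose that every $A\subseteq\sX$ with $|A|>K$ contains an element $x_0$ with
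\begin{equation}\label{eq:hit}
\Pr\bigl[(x,Y)\notin\cB\text{ for all }x\in A\bigm|X=x_0\bigr]\le\delta .
\end{equation}
Then there is $\eta>0$, depending only on the block, such that the following holds for every $t$. Let $M$ be a nonnegative matrix on $\sX^t\times\sY^t$ such that
\begin{itemize}
\item $M(x,y)=1$ if all pairs $(x_i,y_i)$ are good;
\item $M(x,y)\le1$ if all but one are good;
\item $M(x,y)\le\eta$ if one is bad and the others are good.
\end{itemize}
Then its nonnegative rank $R$ satisfies $(1+\tau)\log R\ge t\,\bigl(H(X\mid Y)-\log K-3\bigr)$.
\end{lemma}
\begin{proof}
Write $M(x,y)=\sum_{\pi=1}^Rf_\pi(x)g_\pi(y)$ with nonnegative factors. Draw $(X_i,Y_i)$ for $i=1,\dots,t$ independently from $\mu$, and call the resulting vectors $\bar X$ and $\bar Y$. As $M(\bar X,\bar Y)=1$, we can draw an index $\Pi$ with $\Pr[\Pi=\pi\mid\bar X,\bar Y]=f_\pi(\bar X)g_\pi(\bar Y)$. Put $\Omega_i=(\Pi,X_{<i},Y_{>i})$. By the chain rule and the independence of the pairs,
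\[
\log R\ge I(\bar X;\Pi\mid\bar Y)=\sum_i\bigl[H(X_i\mid Y_i)-H(X_i\mid\Pi,X_{<i},\bar Y)\bigr]\ge\sum_iI(X_i;\Omega_i\mid Y_i).
\]
The chain rule in the reverse order gives $\log R\ge\sum_iI(Y_i;\Omega_i\mid X_i)$ in the same way. So it suffices to fix $i$, drop it from the notation, and prove
\begin{equation}\label{eq:one}
I(X;\Omega\mid Y)+\tau I(Y;\Omega\mid X)\ge H(X\mid Y)-\log K-3 .
\end{equation}

\emph{Product structure.} Given $(X_{<i},Y_{>i})$, the variables $X_{>i}$, $Y_{<i}$ and $(X_i,Y_i)$ are independent. Average $f_\pi$ over $X_{>i}$ and $g_\pi$ over $Y_{<i}$, and absorb the probability of $(X_{<i},Y_{>i})$ into one factor. This gives nonnegative functions $f_\omega$ on $\sX$ and $g_\omega$ on $\sY$ with
\[
\Pr[X=x,\,Y=y,\,\Omega=\omega]=\mu(x,y)f_\omega(x)g_\omega(y).
\]
For every $(x,y)$, the sum $\sum_\omega f_\omega(x)g_\omega(y)$ is an average of entries of $M$ whose $i$th pair is $(x,y)$ and whose other pairs are good. It is therefore at most $1$, and at most $\eta$ if $(x,y)$ is bad.

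\emph{Rounding to rectangles.} Let $\xi=\eta^{1/4}$ and $n_0=|\sX||\sY|$. Let $A_\omega$ and $B_\omega$ be the two projections of the set $\{(x,y):\Pr[x,y\mid\omega]\ge\xi\}$. Then $(X,Y)\notin A_\Omega\times B_\Omega$ with probability at most $n_0\xi$.

Call $\omega$ \emph{faulty} if $A_\omega\times B_\omega$ contains a bad pair $(x,y)$. In that case there are $x'$ and $y'$ such that both $f_\omega(x)g_\omega(y')$ and $f_\omega(x')g_\omega(y)$ are at least $\xi\Pr[\omega]$. Hence
\[
\xi\Pr[\omega]\le\sqrt{f_\omega(x)g_\omega(y)}\,\sqrt{f_\omega(x')g_\omega(y')} .
\]
For each of the at most $n_0^2$ quadruples $(x,y,x',y')$ with $(x,y)$ bad, the right side sums over $\omega$ to at most $\sqrt\eta$, by Cauchy--Schwarz. So $\Omega$ is faulty with probability at most $n_0^2\xi$. Let $\zeta=2n_0^2\xi$, and choose $\eta\le1$ so small that $\zeta\log|\sX|\le1$.

\emph{The two information terms.} For $\omega$ not faulty, let
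\[
C_\omega=\{x\in A_\omega:\Pr[Y\in B_\omega\mid X=x]>\delta\},
\]
where the probability is under $\mu$. Since $C_\omega\times B_\omega$ has no bad pair, \eqref{eq:hit} forces $|C_\omega|\le K$. For faulty $\omega$, let $C_\omega=\emptyset$. Put $q=\Pr[X\notin C_\Omega]$. Describing first whether $X\in C_\Omega$ gives $H(X\mid\Omega)\le1+\log K+q\log|\sX|$. Thus
\[
I(X;\Omega\mid Y)\ge H(X\mid Y)-1-\log K-q\log|\sX| .
\]
Now consider the event that $\Omega$ is not faulty, $X\in A_\Omega\setminus C_\Omega$ and $Y\in B_\Omega$. It has probability at least $q-\zeta$. If $Y$ is resampled from $\mu$ given $X$, independently of $\Omega$, the event has probability at most $\delta$. The Kullback--Leibler divergence between these two joint laws is $I(Y;\Omega\mid X)$. Applying data processing to the indicator of the event gives
\[
I(Y;\Omega\mid X)\ge(q-\zeta)\log(1/\delta)-1 .
\]
As $\tau\log(1/\delta)=\log|\sX|$, the last two bounds give \eqref{eq:one}.
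\end{proof}

\subsection{The two hard matrices}

In both parts we fix a large constant $m$, take $n=mt$, and split an assignment into $t$ pieces $x_1,\dots,x_t$ of length $m$. The game is $G_{n,2m}$.

\begin{proof}[Proof of Theorem~\ref{th:lp}(a)]
Use the private game with $\beta=b$. Let $\sX=\{0,\dots,b\}^m$, and let $\sY$ be the set of all subsets of $\sX$. A pair $(x,y)$ is good if $x\in y$ and bad otherwise. Under $\mu$, the element $X$ is uniform and $Y$ is a uniform subset containing $X$. Then
\[
I(X;Y)=H(Y)-H(Y\mid X)\le|\sX|-(|\sX|-1)=1,
\]
so $H(X\mid Y)\ge m\log(b+1)-1$. For any $x_0\in A$, the probability in \eqref{eq:hit} is $2^{1-|A|}$. Thus \eqref{eq:hit} holds with $\tau=1/m$ and $K=\lceil m\log|\sX|\rceil$.

For $y\in\sY^t$, let $\nu$ be the number of indices $i$ with $x_i\notin y_i$, and put $F_y(x)=(1-\nu)^2$, as in~\cite{FMPTW15}. This function is nonnegative. Expanding the square shows that it is $2m$-local. It equals $1$ if all pairs are good and $0$ if exactly one is bad.

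Suppose there is an $\eps$-accurate representation of size $N$ with $\eps\le\eta/\Lambda$. The matrix $(F_y(x)+\Lambda\eps)/(1+\Lambda\eps)$ satisfies the hypotheses of Lemma~\ref{lem:sum}. With Lemma~\ref{lem:rank}, this gives
\[
\log(N+1)\ge n\cdot\frac{\log(b+1)-O(\log m/m)}{1+1/m}.
\]
Choose $m$ so that the fraction exceeds $\log(b+1-\gamma)$, and put $k=n+2$. For all large $t$ we get $N\ge(b+1-\gamma)^k$. The size of the game and $\Lambda/\eta$ are both at most $k^c$ for a constant $c$.
\end{proof}

For part (b) the function must be a sum of three parts, the $j$th of which sees only the coordinates equal to $j$. We build it from linear hashing.

Put $d=\lceil m^{2/3}\rceil$ and $\sX=\{1,2,3\}^m$. For $x\in\sX$, let $\chi_j(x)\in\F_2^m$ indicate the coordinates equal to $j$. Let $\sY$ consist of the tuples $y=(W,c_1,c_2,c_3)$ with $W\in\F_2^{3d\times m}$, $c_j\in\F_2^{3d}$ and $c_1+c_2+c_3=W\one$. Define
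\[
h_j(x,y)=W\chi_j(x)+c_j,\qquad\text{so that }h_1+h_2+h_3=0 .
\]
Call a vector in $\F_2^{3d}$ \emph{heavy} if it has more than $2d$ ones. In each position at most two of $h_1,h_2,h_3$ have a one, so at most two of them are heavy.

The pair $(x,y)$ is good if $h_1=h_2=h_3=0$, and bad if two of the $h_j$ are heavy. Under $\mu$, the variables $X$ and $W$ are uniform and independent, and $c_j=W\chi_j(X)$. As $c_3$ is determined by $(W,c_1,c_2)$, we have $H(X\mid Y)\ge m\log3-6d$.

\begin{lemma}\label{lem:hash}
Let $L=2^{11d+7}$. This block satisfies \eqref{eq:hit} with $K=27L^2$ and $\tau=m^{-1/3}$.
\end{lemma}
\begin{proof}
Let $|A|>K$. Given $x_0$, write $e_j(x)=\chi_j(x)+\chi_j(x_0)$, and let $\Delta(x)$ be the set of nonzero vectors among $e_1(x),e_2(x),e_3(x)$. These three vectors sum to zero. So $\Delta(x)\cup\{0\}$ is a subspace, and at least two of them are nonzero if $x\ne x_0$. Conditioned on $X=x_0$, we have $h_j(x,Y)=We_j(x)$.

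\emph{Choosing $x_0$.} We find $x_0\in A$, distinct indices $j,j'$, and $A'\subseteq A$ with $|A'|=L$, such that the sets $\Delta(x)$ for $x\in A'$ are pairwise disjoint and $e_j(x),e_{j'}(x)\ne0$ on $A'$.

Suppose first that $L+1$ elements of $A$ have the same value of some $\chi_i$. Let $x_0$ be one of them, let $A'$ be the others, and let $j,j'$ be the two indices other than $i$. On $A'$ the vectors $e_j(x)=e_{j'}(x)$ are nonzero and distinct for distinct $x$, as required.

Otherwise take any $x_0\in A$. Each nonzero vector lies in $\Delta(x)$ for at most $3L$ elements $x\in A$. So each $\Delta(x)$ meets $\Delta(x')$ for at most $9L$ elements $x'$, counting $x$ itself. A greedy choice from $A\setminus\{x_0\}$ gives $3L$ elements with pairwise disjoint sets $\Delta(x)$. At least $L$ of them share a pair of indices $j,j'$ at which both vectors are nonzero.

\emph{Exposing the rows.} For a uniform row $w\in\F_2^m$, say that $x\in A'$ \emph{passes} if $w\cdot e_j(x)=w\cdot e_{j'}(x)=1$. Each element passes with probability at least $1/4$. These events are pairwise independent, because the corresponding subspaces intersect trivially. For $U\subseteq A'$, Chebyshev's inequality then shows that fewer than $|U|/8$ elements of $U$ pass with probability at most $16/|U|$.

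Start with $U=A'$ and expose the $3d$ rows of $W$ in turn. If at least $|U|/8$ elements pass, replace $U$ by the set of those elements. Otherwise keep $U$ and say that the row \emph{fails}. Throughout, $|U|\ge L8^{-3d}$. So, given the earlier rows, each row fails with probability at most $16\cdot8^{3d}/L=2^{-2d-3}$.

If fewer than $d$ rows fail, any element $x$ of the final set $U$ has both $We_j(x)$ and $We_{j'}(x)$ heavy, so $(x,Y)$ is bad. The probability that at least $d$ rows fail is at most
\[
2^{3d}\bigl(2^{-2d-3}\bigr)^d=4^{-d^2}\le(3^m)^{-m^{1/3}}=\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lp}(b)]
Use the public game and the block just defined. For $y\in\sY^t$, write $h_j^i=h_j(x_i,y_i)$ and put
\[
F_y(x)=2-\sum_{j=1}^3\sum_{i=1}^t\one[h_j^i\text{ is heavy}]+\sum_{j=1}^3\sum_{i\ne i'}\one[h_j^i\ne0]\,\one[h_j^{i'}\ne0],
\]
where the last sum is over ordered pairs. Each term depends only on which coordinates of at most two pieces equal $j$. So $F_y$ is $2m$-local in the sense required for the public game.

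Let $\nu$ be the number of indices $i$ for which $(x_i,y_i)$ is not good. The first double sum is at most $2\nu$. A pair that is not good has at least two nonzero vectors $h_j^i$, so any two such pairs have a common index $j$ at which both are nonzero. The second double sum is therefore at least $\nu(\nu-1)$. Since $\nu$ is an integer,
\[
F_y(x)\ge2-2\nu+\nu(\nu-1)=(\nu-1)(\nu-2)\ge0 .
\]
Moreover, $F_y(x)=2$ if $\nu=0$, and $F_y(x)\le2$ if $\nu=1$. If one pair is bad and the others are good, then $F_y(x)=0$.

Suppose there is an $\eps$-accurate representation of size $N$ with $\eps\le\eta/\Lambda$. Apply Lemmas~\ref{lem:rank}, \ref{lem:sum} and~\ref{lem:hash} to the matrix $(F_y(x)+\Lambda\eps)/(2+\Lambda\eps)$. As $d$ and $\log K$ are $O(m^{2/3})$, we obtain
\[
\log(N+1)\ge n\cdot\frac{\log3-O(m^{-1/3})}{1+m^{-1/3}} .
\]
Choose $m$ so that the fraction exceeds $\log(3-\gamma)$, and put $k=n+3$. For all large $t$ we get $N\ge(3-\gamma)^k$. As in part (a), the size of the game and $\Lambda/\eta$ are at most $k^c$ for a constant $c$.
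\end{proof}

\end{document}
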